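\documentclass[twoside,tbtags,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\wsep}{\overline{\mathrm{sep}}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bo}{\mathbf{o}}
\newcommand{\bz}{\mathbf{0}}
\newcommand{\bu}{\mathbf{1}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\gl}{\lambda}
\newcommand{\gL}{\Lambda}
\newcommand{\ii}{\mathrm{i}}
\newcommand\essinf{\operatorname{ess\,inf}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Strong Stationary Duality for Noncolliding Diffusions]
{Strong Stationary Duality and Last Passage Percolation for Noncolliding Diffusions}
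\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a sharp strong stationary dual for $N$ copies of an arbitrary diffusion on a compact interval, with reflecting or entrance boundaries, conditioned never to collide. When all particles start at an endpoint, the separation distance is exactly the tail of a last passage percolation time whose exponential rates are differences of one-particle eigenvalues. From any other starting point the separation is at most twice as large. We deduce a complete spectral theory of separation cut-off for these $N$-dimensional diffusions. Peres's product condition is necessary and sufficient, the cut-off time and the exact window are explicit functions of the spectrum, and the possible limit profiles form an explicit compact family of Fredholm determinants. Many particles in a fixed smooth medium have a Gumbel profile, while particles filling a band of a periodic medium have a Tracy--Widom profile.
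\end{abstract}
\maketitle

\section{Introduction and Background}

Strong stationary duality, due to Diaconis and Fill \cite{DF,F92}, expresses the separation of a Markov process from equilibrium through the absorption time of a second process. It is most complete in dimension one. For a birth-and-death chain started at an endpoint, the absorption time is a sum of independent exponential variables whose rates are the nonzero eigenvalues. From this Diaconis and Saloff-Coste \cite{DSC} derived Peres's criterion: separation cut-off occurs exactly when the product of spectral gap and mixing time diverges. Fill and Lyzinski \cite{FL} obtained the dual, the eigenvalue formula, and the criterion for diffusions on a compact interval, and Miclo \cite{Mic} constructed duals on the line.

Much less is known in higher dimensions. Domain-valued duals on manifolds were introduced in \cite{CM,ACM1}. They have produced sharp results when symmetry or a product structure reduces the problem to one dimension, as for rotationally symmetric manifolds, harmonic manifolds, and tori \cite{ACM2,CB,C}. In total variation, Salez \cite{Sal} proved Peres's criterion for diffusions of nonnegative curvature; see also \cite{PS}. However, cut-off in total variation and cut-off in separation do not imply one another \cite{HLP}, and the one-dimensional theory assumes nothing about curvature.

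In this paper we establish the spectral theory of separation for a class of interacting diffusions of arbitrary dimension, with no assumption of symmetry or convexity. Take any diffusion of the kind considered in \cite{FL}, with eigenvalues $0=\gl_0<\gl_1<\cdots$, and condition $N$ independent copies never to collide. These are the processes of Karlin and McGregor \cite{KM}, and they include the eigenvalue processes of several matrix-valued Brownian motions. If all particles start at an endpoint, we prove that the separation at time $t$ equals $\p(G>t)$, where
\begin{equation}\label{eq:G}
G:=\sup_{\mathcal P}\sum_{(i,j)\in\mathcal P}w_{ij},
\qquad w_{ij}\sim\mathrm{Exp}(\gl_j-\gl_i),\quad 0\le i<N\le j.
\end{equation}
Here the $w_{ij}$ are independent, and $\mathcal P$ ranges over the lattice paths that start at $(N-1,N)$ and at each step either decrease $i$ or increase $j$ by one. For $N=1$ this is the sum of exponentials of \cite{FL}.

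Section~\ref{S:back} collects background and two inequalities for totally positive kernels. In Section~\ref{S:dual} we construct the dual, which is a system of $N$ noncolliding pure death chains. In Section~\ref{S:sep} we prove the formula above (Theorem~\ref{T:main}) and show that it gives the worst-case separation to within a factor of two (Theorem~\ref{T:worst}). In Section~\ref{S:cut} we determine all limit profiles (Theorem~\ref{T:profile}) and prove Peres's criterion, with explicit time and window, for any sequence of diffusions and any numbers of particles (Theorem~\ref{T:cut}). All results concern separation; total variation is not treated.

Several ingredients are borrowed. For one particle, our link is the diffusion analogue of the spectral link used for finite chains in \cite{Mat,F09,DM}. Other intertwinings of noncolliding diffusions, based on interlacing, appear in \cite{AOW}. Last passage percolation enters through the continuous Robinson--Schensted--Knuth (RSK) correspondence, and the worst-case bound adapts the cluster swapping of \cite{vdB,She}. The asymptotics start from a determinantal formula of Borodin and P\'ech\'e \cite{BP}. Our centering is the one used for inhomogeneous last passage percolation in \cite{EJS}, and subfamilies of our limit laws occur in \cite{BBP,BP,Dim,Joh}. To our knowledge, the connection between these objects and separation is new.

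\section{Background}\label{S:back}

\subsection{One particle}
Let $A=\frac12 b(x)\frac{d^2}{dx^2}+a(x)\frac{d}{dx}$ generate a regular diffusion on $[0,1]$, where $a$ and $b>0$ are continuous on $(0,1)$. Any other compact interval would do. Each endpoint is assumed to be instantaneously reflecting or entrance. Write $\Pi$ for the stationary distribution and for its distribution function, and normalize the scale function $S$ so that $A=\frac{d}{d\Pi}\frac{d}{dS}$. The assumption on the endpoints gives $\int\Pi(1-\Pi)\,dS<\infty$.

We use the following classical facts \cite{IM,KK,McK}. The operator $-A$ has simple eigenvalues $0=\gl_0<\gl_1<\cdots$ with $\sum_{k\ge1}1/\gl_k<\infty$, and its eigenfunctions $\phi_k$ form an orthonormal basis of $L^2(\Pi)$. Each $\phi_k$ is continuous on $[0,1]$ and has exactly $k$ zeros there, all simple and interior, and $d\phi_k/dS$ tends to $0$ at both endpoints. The semigroup $(T_t)$ has density $p_t(x,y)=\sum_k e^{-\gl_kt}\phi_k(x)\phi_k(y)$ with respect to $\Pi$, and the series converges locally uniformly on $(0,1)^2$.

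Define the mutually adjoint operators
$$
J_0g(y):=\int_0^y[S(y)-S(z)]g(z)\,\Pi(dz),\qquad
J_1g(y):=\int_y^1[S(z)-S(y)]g(z)\,\Pi(dz).
$$
For $\iota\in\{0,1\}$, the series $\psi_\iota(\cdot\,;\gl):=\sum_{n\ge0}(-\gl)^nJ_\iota^n1$ converges on $(0,1)$ and solves $\psi=1-\gl J_\iota\psi$. In particular $\psi_\iota(\cdot\,;\gl_k)=\phi_k/\phi_k(\iota)$. Moreover, for all $\gl\in\mathbb C$,
\begin{equation}\label{eq:chi}
\int\psi_0(\cdot\,;\gl)\,d\Pi=\sum_{n\ge0}(-\gl)^n\int J_0^n1\,d\Pi=\prod_{j\ge1}(1-\gl/\gl_j).
\end{equation}
Indeed,
$$
\int J_0^n1\,d\Pi=\int_{v_1<\dots<v_n}\Pi(v_1)[\Pi(v_2)-\Pi(v_1)]\cdots[1-\Pi(v_n)]\,dS^{\otimes n},
$$
so the series is the Fredholm determinant of the kernel $\Pi(v\wedge v')[1-\Pi(v\vee v')]$ on $L^2(dS)$. This trace class operator is $CC^*$, where $Cg(v):=\int_0^v(g-\int g\,d\Pi)\,d\Pi$, and $C^*C$ is the inverse of $-A$ on functions of mean zero.

\subsection{The noncolliding process}
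Fix $N\ge1$ and let $W:=\{0<x_1<\dots<x_N<1\}$. Tuples are ordered coordinatewise, and the words increasing and decreasing are used in the weak sense for functions. The points $\bz:=(0,\dots,0)$ and $\bu:=(1,\dots,1)$ are corners of $W$. Let $\cK$ be the set of integer vectors $\bk$ with $0\le k_1<\dots<k_N$, and put
$$
\bo:=(0,1,\dots,N-1),\qquad E_\bk:=\sum_{i=1}^N(\gl_{k_i}-\gl_{i-1}).
$$
With $h(x):=\det[\phi_{i-1}(x_j)]$, define on $W$
$$
\pi(dx):=h(x)^2\,\Pi^{\otimes N}(dx),\qquad
f_t(x,y):=e^{(\gl_0+\dots+\gl_{N-1})t}\,\frac{\det[p_t(x_i,y_j)]}{h(x)h(y)}.
$$
The \emph{noncolliding process} is the diffusion with transition function $P_t(x,dy):=f_t(x,y)\pi(dy)$. The following classical lemma shows that this makes sense.

\begin{lemma}\label{L:sturm}
The function $h$ has no zero in $W$, and $f_t>0$ on $W\times W$.
\end{lemma}

\begin{proof}
The first claim is Sturm's. Suppose that $g=\sum_{l\le k}c_l\phi_l$, with $k\ge1$ and $c_k\ne0$, has $k+1$ zeros in $(0,1)$. Then $dg/dS$ vanishes at $k$ interior points and at both endpoints, so $Ag$ also has $k+1$ zeros in $(0,1)$. But $(-A/\gl_k)^ng\to c_k\phi_k$ uniformly, together with its $S$-derivative, and so it has only $k$ zeros for large $n$. This contradiction shows that $h\ne0$.

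By \cite{KM}, $\det[p_t(x_i,y_j)]$ is the transition density of $N$ independent particles killed at their first collision, so $f_t\ge0$. The Cauchy--Binet formula gives
$$
f_t(x,y)=\sum_{\bk\in\cK}e^{-E_\bk t}\varphi_\bk(x)\varphi_\bk(y),\qquad
\varphi_\bk(x):=\det[\phi_{k_i}(x_j)]/h(x).
$$
Thus $f_t(x,y)$ is analytic in $t$ and tends to $1$, and $f_t(y,y)\ge1$. If $f_t(x,y)=0$, the Chapman--Kolmogorov equation and continuity force $f_s(x,y)f_{t-s}(y,y)=0$ for all $s<t$. This contradicts analyticity.
\end{proof}

Andr\'eief's identity $\int_W\det[g_i(x_j)]\det[\tilde g_i(x_j)]\,d\Pi^{\otimes N}=\det[\int g_i\tilde g_j\,d\Pi]$ shows that $\pi$ is a probability measure and that
\begin{equation}\label{eq:slater}
P_t\left(\frac{\det[g_i(x_j)]}{h(x)}\right)=e^{(\gl_0+\dots+\gl_{N-1})t}\,\frac{\det[T_tg_i(x_j)]}{h(x)}.
\end{equation}
Hence $(P_t)$ is a Markov semigroup, reversible with respect to $\pi$. Its spectral gap is
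$$
\gamma:=\gl_N-\gl_{N-1}.
$$
The \emph{separation} of a law $\mu\ll\pi$ is $\sep(\mu):=1-\essinf d\mu/d\pi$. The \emph{worst-case separation} is $\wsep(t):=1-\inf_{x,y\in W}f_t(x,y)$.

\subsection{Total positivity}
A kernel on a product of two linearly ordered sets is \emph{strictly totally positive} if all of its minors are positive. By Lemma~\ref{L:sturm}, $p_t$ is such a kernel.

\begin{lemma}\label{L:TP}
Consider a strictly totally positive kernel on $U\times V$, with $U$ and $V$ infinite. Let $\Delta(x,y)$ denote its minor at the strictly increasing $N$-tuples $x$ and $y$, and put
$$
\rho(x,y\,|\,\xi,\eta):=\frac{\Delta(x,y)\Delta(\xi,\eta)}{\Delta(x,\eta)\Delta(\xi,y)}.
$$
\begin{enumerate}
\item[(a)] We have $\Delta(x,y)\Delta(x',y')\le\Delta(x\wedge x',y\wedge y')\Delta(x\vee x',y\vee y')$.
\item[(b)] If $U=V$ and $u\le x,y,\xi,\eta\le v$, then
$$
1-\rho(x,y\,|\,\xi,\eta)\le[1-\rho(v,u\,|\,\xi,\eta)]+[1-\rho(u,v\,|\,\xi,\eta)].
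$$
\end{enumerate}
\end{lemma}

Part (a) is well known, and its proof prepares for that of (b).

\begin{proof}
The entries involved lie in a finite square submatrix, whose rows and columns we label by consecutive integers. By the Loewner--Whitney theorem \cite{Pin}, this matrix is a product $B_1\cdots B_m$ of nonnegative bidiagonal matrices. A minor of a bidiagonal matrix is the product of its own diagonal entries. Therefore $\Delta(x,y)$ is the sum of the weights
$$
\mathsf w(Z):=\prod_{i=1}^N\prod_{s=1}^mB_s(Z_i(s-1),Z_i(s))
$$
over the arrays with $Z_1(s)<\dots<Z_N(s)$, $Z(0)=x$, and $Z(m)=y$. Call such an array of positive weight a \emph{bridge} $x\to y$. A random bridge is chosen with probability proportional to its weight.

For any two bridges, $Z_i-Z_i'$ changes by at most one in each step, so it cannot change sign without vanishing. Hence $\mathsf w(Z\wedge Z')\mathsf w(Z\vee Z')=\mathsf w(Z)\mathsf w(Z')$. The four functions theorem \cite{AD} now gives (a). Holley's inequality, a consequence of that theorem, shows that a random bridge is stochastically increasing in its endpoints.

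For (b), consider a pair $(Z,Z')$. Call a site $(i,s)$ positive if $Z_i(s)>Z_i'(s)$ and negative if $Z_i(s)<Z_i'(s)$. Among the sites of these two kinds, join $(i,s)$ to $(i,s+1)$, and join $(i,s)$ to $(i+1,s)$ when
$$
Z_i(s)\vee Z_i'(s)\ge Z_{i+1}(s)\wedge Z_{i+1}'(s).
$$
Joined sites have the same sign. Exchanging $Z$ and $Z'$ on a union of connected components preserves the strict ordering within each array, the product of the two weights, and the components themselves.

Call a component a \emph{crossing} if it meets both $s=0$ and $s=m$. Among pairs without a crossing, exchanging on all components that meet $s=m$ is a weight-preserving bijection between pairs of type $(x\to\eta,\ \xi\to y)$ and pairs of type $(x\to y,\ \xi\to\eta)$. Let $c_+(x,y)$ and $c_-(x,y)$ be the probabilities of a positive and of a negative crossing for independent random bridges $Z\colon x\to\eta$ and $Z'\colon\xi\to y$. The bijection gives
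\begin{equation}\label{eq:cross}
\rho(x,y\,|\,\xi,\eta)\ge1-c_+(x,y)-c_-(x,y).
\end{equation}
The existence of a positive crossing is increasing in $Z$ and decreasing in $Z'$, so $c_+(x,y)\le c_+(v,u)$. Since $v\ge\xi$ and $u\le\eta$, a pair of type $(v\to\eta,\ \xi\to u)$ has no negative crossing, and a pair of type $(v\to u,\ \xi\to\eta)$ has no crossing at all. The bijection therefore gives $c_+(v,u)=1-\rho(v,u\,|\,\xi,\eta)$. In the same way $c_-(x,y)\le c_-(u,v)=1-\rho(u,v\,|\,\xi,\eta)$. Substituting in \eqref{eq:cross} proves (b).
\end{proof}

\section{Strong stationary duality for noncolliding diffusions}\label{S:dual}

\subsection{Definition of the link}
Write $g[\gl_0,\dots,\gl_k]$ for the divided difference of a function $g$ of $\gl$, and set
\begin{align*}
q_k(y)&:=(-1)^k\gl_1\cdots\gl_k\ \psi_1(y;\cdot)[\gl_0,\dots,\gl_k],\\
\tilde q_k(y)&:=(-1)^k\gl_1\cdots\gl_k\ \psi_0(y;\cdot)[\gl_0,\dots,\gl_k].
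\end{align*}
Then $q_0=1$, and $q_0,\dots,q_k$ span the same space as $\phi_0,\dots,\phi_k$. Every statement about $q_k$ has a counterpart for $\tilde q_k$, with the endpoints exchanged.

\begin{lemma}\label{L:q}
\leavevmode
\begin{enumerate}
\item[(a)] For $k\ge1$ we have $Aq_k=\gl_k(q_{k-1}-q_k)$.
\item[(b)] We have $\int q_k\,\psi_0(\cdot\,;\gl)\,d\Pi=m_k(\gl):=\prod_{j>k}(1-\gl/\gl_j)$.
\item[(c)] If $k_1<\dots<k_n$ and $1>y_1>\dots>y_n>0$, then $\det[q_{k_i}(y_j)]>0$. Moreover, $q_{k+1}(y)/q_k(y)\to0$ as $y\uparrow1$, and consequently
\begin{equation}\label{eq:peel}
\lim_{y_1\uparrow1}\frac{\det[q_{k_i}(y_j)]_{i,j=1}^n}{q_{k_1}(y_1)}=\det[q_{k_i}(y_j)]_{i,j=2}^n.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Taking divided differences in $\psi_1=1-\gl J_1\psi_1$ gives $q_k=\gl_kJ_1(q_{k-1}-q_k)$, and $AJ_1$ is the identity.

(b) Let $I_k(\gl)$ be the integral. By (a), $q_{k-1}-q_k$ has mean zero. Hence
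$$
\gl I_k=\gl_k\int(q_{k-1}-q_k)\,\gl J_0\psi_0\,d\Pi
=\gl_k\int(q_{k-1}-q_k)(1-\psi_0)\,d\Pi=\gl_k(I_k-I_{k-1}).
$$
Fubini's theorem applies because the $q_k$ are bounded and the series in \eqref{eq:chi} converges absolutely. Thus $(1-\gl/\gl_k)I_k=I_{k-1}$ as entire functions, and $I_0=m_0$ by \eqref{eq:chi}.

(c) The divided difference of $\gl^n$ at $\gl_0,\dots,\gl_k$ is $0$ for $n<k$, is $1$ for $n=k$, and lies in $[0,(\gl_0+\dots+\gl_k)^{n-k}]$ for $n>k$. Since $J_1^n1$ is positive and decreasing, $J_1^{n+1}1\le(J_11)(J_1^n1)$, and $J_11(y)\to0$ as $y\uparrow1$. It follows that $q_k(y)\sim\gl_1\cdots\gl_k\,J_1^k1(y)$ as $y\uparrow1$. So $q_k>0$ near $1$ and $q_{k+1}/q_k\to0$, and \eqref{eq:peel} follows by expanding along the first column.

Let $K:=k_n$. Using \eqref{eq:peel}, choose $z_{K+1}<z_K<\dots<z_1$ in $(y_1,1)$, in this order, so that every minor of $[q_k(z_j)]$ with $0\le k\le K$ is positive. Form the matrix with rows $q_0,\dots,q_K$ and columns $z_1,\dots,z_{K+1},y_1,\dots,y_n$. We apply the criterion of Gasca and Pe\~na \cite{GP,Pin}: all minors of a matrix are positive if this holds for the minors with consecutive rows and consecutive columns that contain the first row or the first column. Those containing the first column involve only the $z_j$, and so are positive. Those containing the first row are values of $\det[q_{i-1}(x_j)]_{i,j\le r}$ for some $r$. By Lemma~\ref{L:sturm} this function has constant sign on $\{x_1>\dots>x_r\}$, and it is positive at $(z_1,\dots,z_r)$.
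\end{proof}

\begin{definition}
For $\bk\in\cK$ and $x\in W$, put
$$
R_\bk(x):=\frac{\det[q_{k_i}(x_j)]}{\det[q_{i-1}(x_j)]},\qquad Z_\bk:=\int R_\bk\,d\pi.
$$
The \emph{link} is the kernel $\gL(\bk,dx):=Z_\bk^{-1}R_\bk(x)\,\pi(dx)$ from $\cK$ to $W$.
\end{definition}

The denominator of $R_\bk$ is a constant multiple of $h$, so $Z_\bk$ is finite. Note that $\gL(\bo,\cdot)=\pi$.

\begin{lemma}\label{L:R}
Each $R_\bk$ is positive and decreasing. If $\bk\ne\bo$, then $R_\bk(x)\to0$ as $x\to\bu$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:q}(c), the kernel $(k,y)\mapsto q_k(y)$ is strictly totally positive when the order of $(0,1)$ is reversed. This gives positivity, and monotonicity follows from Lemma~\ref{L:TP}(a) because $\bk\ge\bo$. It remains to show that $\inf R_\bk=0$ for $\bk\ne\bo$. Let $r$ be the least index with $k_r>r-1$, and send $x_N,x_{N-1},\dots,x_{N-r+1}$ to $1$ one after another. By \eqref{eq:peel}, each of the first $r-1$ limits removes a row and a column from both determinants. The last limit is $0$, since $q_{k_r}/q_{r-1}\to0$.
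\end{proof}

\subsection{The dual generator}
As in \cite{FL}, duality is understood as an intertwining of semigroups. Let $e_i$ denote the $i$th unit vector.

\begin{theorem}\label{T:dual}
Let $X^*$ be the Markov chain on $\cK$ that jumps from $\bk$ to $\bk-e_i$, whenever the latter belongs to $\cK$, at rate $\gl_{k_i}Z_{\bk-e_i}/Z_\bk$. Its total jump rate at $\bk$ is $E_\bk$, its only absorbing state is $\bo$, and its semigroup satisfies
$$
\gL P_t=P_t^*\gL\qquad\text{for all }t\ge0.
$$
\end{theorem}

\begin{proof}
By \eqref{eq:slater} and Lemma~\ref{L:q}(a),
\begin{equation}\label{eq:ode}
\frac{d}{dt}P_tR_\bk=\sum_{i:\ \bk-e_i\in\cK}\gl_{k_i}P_tR_{\bk-e_i}-E_\bk P_tR_\bk.
\end{equation}
The omitted terms vanish, either because a determinant has two equal rows or because $\gl_0=0$. Integrating against $\pi$ gives $\sum_i\gl_{k_i}Z_{\bk-e_i}=E_\bk Z_\bk$, which identifies the total rate. By reversibility, $\gL P_t(\bk,\cdot)$ has density $P_tR_\bk/Z_\bk$. Equation \eqref{eq:ode} says that these densities solve the backward equation of $X^*$. Restricted to the states below a given one, that equation is a finite linear system, so its solution is unique.
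\end{proof}

\begin{example}
For the Wright--Fisher diffusion with mutation, $\phi_k$ is a polynomial of degree $k$, and $q_k$ is a multiple of $(1-x)^k$. Hence $R_\bk$ is a multiple of a Schur polynomial in $1-x_1,\dots,1-x_N$. When $N=1$, the dual is the death process that counts lines of descent \cite{Tav}.
\end{example}

\section{Separation and hitting times}\label{S:sep}

Let $T^*$ be the absorption time of $X^*$. We first show that the dual is sharp, and then compute the law of $T^*$.

\begin{lemma}\label{L:sharp}
For every probability distribution $\mu^*$ on $\cK$ we have $\sep(\mu^*\gL)=1-\mu^*(\bo)$. Consequently $\sep(\mu^*\gL P_t)=\p_{\mu^*}(T^*>t)$.
\end{lemma}

\begin{proof}
The density of $\mu^*\gL$ is $\mu^*(\bo)+\sum_{\bk\ne\bo}\mu^*(\bk)R_\bk/Z_\bk$. The sum is nonnegative and is finite at some point. By Lemma~\ref{L:R} and dominated convergence, it tends to $0$ as $x\to\bu$. The second claim follows from Theorem~\ref{T:dual}.
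\end{proof}

Let $G_M$ be defined as in \eqref{eq:G} with the restriction $j<N+M$. Then $G_M\uparrow G$, and $G$ is finite because $\sum_{i,j}\e w_{ij}<\infty$. Put $\bk^M:=(M,M+1,\dots,M+N-1)$.

We use the continuous RSK correspondence in the following form \cite{Pak,OSZ}. There is a bijection $w\mapsto u$, preserving Lebesgue measure, from $[0,\infty)^{N\times M}$ onto the cone $\mathcal C$ of nonnegative $N\times M$ arrays that increase in each index. The entry $u_{N,M}$ is the largest sum of $w$ along a directed path from $(1,1)$ to $(N,M)$. For each cell $(r,c)$ in the last row or the last column,
\begin{equation}\label{eq:rsk}
\sum_{0\le l<r\wedge c}u_{r-l,c-l}=\sum_{r'\le r,\ c'\le c}w_{r',c'}.
\end{equation}

\begin{proposition}\label{P:lpp}
Start $X^*$ at $\bk^M$. Then $T^*$ has the law of $G_M$. For each $t>0$, the laws of $X^*_t$ are tight as $M$ varies.
\end{proposition}

\begin{proof}
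Let $u_{r,c}$ be the time of the $c$th jump of the $r$th coordinate. This jump goes from $k$ to $k-1$, where $k=M+r-c$, and it must follow the $c$th jump of coordinate $r-1$. Up to a null set, trajectories therefore correspond to arrays $u\in\mathcal C$.

The product of the jump rates along a trajectory is the same for all trajectories, since the factors $Z_\bk$ telescope. By Theorem~\ref{T:dual}, the density of $u$ on $\mathcal C$ is thus proportional to
\begin{equation}\label{eq:dens}
\exp\Big(-\int_0^\infty E_{X_s^*}\,ds\Big)
=\exp\Big(-\sum_{k=1}^{M+N-1}(\gl_k-\gl_{k-1})\sum_{M+r-c=k}u_{r,c}\Big).
\end{equation}
The $k$th diagonal ends at the cell $(k\wedge N,\ M\wedge(M+N-k))$. By \eqref{eq:rsk}, $w_{r,c}$ contributes to its sum exactly when $r\le k\le M+N-c$. In the variables $w$, \eqref{eq:dens} therefore becomes
$$
\prod_{r,c}\exp\big(-(\gl_{M+N-c}-\gl_{r-1})w_{r,c}\big).
$$
After relabeling by $i=r-1$ and $j=M+N-c$, these are the independent weights of \eqref{eq:G}, and $T^*=u_{N,M}=G_M$.

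For $N\le k<M+N$, the last coordinate of $X_t^*$ is at least $k$ exactly when $u_{N,M+N-k}>t$. By \eqref{eq:rsk} and Markov's inequality, this has probability at most $Nt^{-1}\sum_{j\ge k}(\gl_j-\gl_{N-1})^{-1}$. The bound tends to $0$ as $k\to\infty$, uniformly in $M$.
\end{proof}

The next lemma shows that starting the dual at infinity corresponds to starting all particles at $0$.

\begin{lemma}\label{L:corner}
As $M\to\infty$, the laws $\gL(\bk^M,\cdot)$ converge weakly on $[0,1]^N$ to $\delta_\bz$.
\end{lemma}

\begin{proof}
Let $L:=\{0,\dots,N-1\}$ and $L':=\{0,\dots,N-2\}\cup\{N\}$, and put
$$
\tilde R(x):=\frac{\det[\tilde q_l(x_j)]_{l\in L'}}{\det[\tilde q_l(x_j)]_{l\in L}}.
$$
By the counterpart of Lemma~\ref{L:R}, $\tilde R$ is increasing. Sending $x_1,\dots,x_{N-1}$ to $0$ one after another gives $\tilde R(x)\ge\tilde q_N(x_N)/\tilde q_{N-1}(x_N)$, which is a positive increasing function of $x_N\in(0,1)$. It thus suffices to prove that the mean of $\tilde R$ under $\gL(\bk^M,\cdot)$ tends to $0$.

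The density of $\gL(\bk,\cdot)$ with respect to $\Pi^{\otimes N}$ is proportional to the product of $\det[q_{k_i}(x_j)]$ and $\det[\tilde q_l(x_j)]_{l\in L}$. By Andr\'eief's identity and Lemma~\ref{L:q}(b), the mean equals
$$
-\gl_N\,\frac{\det\big(m_{M+i}[\gl_0,\dots,\gl_l]\big)_{i\in L,\,l\in L'}}
{\det\big(m_{M+i}[\gl_0,\dots,\gl_l]\big)_{i\in L,\,l\in L}}.
$$
The functions $m_{M+i}/m_{M+N-1}$, $i\in L$, form a basis of the polynomials of degree less than $N$. Applying the same row operations to both determinants, we may replace $m_{M+i}$ by $m_{M+N-1}n_i$, where $n_i(\gl):=\prod_{j<i}(\gl-\gl_j)$. Now $m_{M+N-1}\to1$ pointwise, and $n_i[\gl_0,\dots,\gl_l]=\delta_{il}$. So the new denominator tends to $1$ and the new numerator tends to $0$.
\end{proof}

\begin{theorem}\label{T:main}
For every $t>0$, the laws $P_t(x,\cdot)$ converge weakly as $x\to\bz$ to a law $\mu_t\ll\pi$, the law at time $t$ of the noncolliding process started at $\bz$. With $G$ as in \eqref{eq:G},
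$$
\sep(t):=\sep(\mu_t)=\p(G>t).
$$
\end{theorem}

\begin{proof}
The density $d_x(y)$ of $P_t(x,\cdot)$ with respect to $\Pi^{\otimes N}$ is proportional to $|h(y)|\det[p_t(x_i,y_j)]$. Apply Lemma~\ref{L:TP}(a) to both factors. For $x\le x'$ this gives $d_x(y)d_{x'}(y')\le d_x(y\wedge y')d_{x'}(y\vee y')$. By the continuous form of Holley's inequality \cite{KR}, this condition implies that
\begin{equation}\label{eq:mono}
P_t(x,\cdot)\text{ is stochastically increasing in }x.
\end{equation}

By Proposition~\ref{P:lpp}, along a subsequence $P_t^*(\bk^M,\cdot)$ converges in total variation to a law $\mu_t^*$ on $\cK$, and $\mu_t^*(\bo)=\lim_M\p(G_M\le t)=\p(G\le t)$. Put $\mu_t:=\mu_t^*\gL$. Lemma~\ref{L:sharp} gives $\sep(\mu_t)=\p(G>t)$, and Theorem~\ref{T:dual} gives $\gL P_t(\bk^M,\cdot)\to\mu_t$ along the subsequence.

Let $g$ be continuous and increasing on $[0,1]^N$. By \eqref{eq:mono}, the bounded function $P_tg$ tends to its infimum as $x\to\bz$. By Lemma~\ref{L:corner}, $\gL P_tg(\bk^M)$ has the same limit. Hence $P_tg(x)\to\int g\,d\mu_t$ as $x\to\bz$. Taking $g$ to be a monomial proves the weak convergence.
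\end{proof}

\begin{theorem}\label{T:worst}
For every $t>0$,
$$
\p(G>t)\le\wsep(t)\le2\,\p(G>t).
$$
\end{theorem}

\begin{proof}
If $f_t\ge c$ everywhere, then $\mu_t\ge c\pi$. This gives the first inequality.

For the second, apply Lemma~\ref{L:TP} to $p_t$, and note that $\Delta$ may be replaced by $f_t$ in the definition of $\rho$. Fix $x,y\in W$, and take $u,v\in W$ with $u\le x,y\le v$. Let $\eta\sim P_t(x,\cdot)$ and $\xi\sim P_t(y,\cdot)$ be independent. Since $f_t$ is symmetric,
$$
\e\,\rho(x,y\,|\,\xi,\eta)=f_t(x,y)\iint f_t\,d\pi\,d\pi=f_t(x,y).
$$
Define
$$
g(\xi,\eta):=[1-\rho(v,u\,|\,\xi,\eta)]\,\mathbf 1\{\xi\le v,\ \eta\ge u\}.
$$
By Lemma~\ref{L:TP}(a), $g$ is nonnegative, decreasing in $\xi$, and increasing in $\eta$. Symmetry gives $\rho(u,v\,|\,\xi,\eta)=\rho(v,u\,|\,\eta,\xi)$. Lemma~\ref{L:TP}(b) therefore yields
\begin{equation}\label{eq:w1}
1-f_t(x,y)\le\e g(\xi,\eta)+\e g(\eta,\xi)+1-\p(u\le\xi,\eta\le v).
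\end{equation}
By \eqref{eq:mono}, each of the two expectations is at most
\begin{equation}\label{eq:w2}
\iint g(\xi,\eta)P_t(u,d\xi)P_t(v,d\eta)
\le1-f_t(u,v)\iint_{\xi\le v,\ \eta\ge u}f_t(\xi,\eta)\,\pi(d\xi)\pi(d\eta).
\end{equation}

For every open $O\subset W$, Theorem~\ref{T:main} gives $\liminf_{u\to\bz}P_t(u,O)\ge\p(G\le t)\pi(O)$. Choosing $O$ closer and closer to $\bu$, we find $u_n\to\bz$ and $v_n\to\bu$ with $\liminf f_t(u_n,v_n)\ge\p(G\le t)$. Along these sequences, the probability in \eqref{eq:w1} and the last integral in \eqref{eq:w2} tend to $1$. Hence $1-f_t(x,y)\le2\,\p(G>t)$.
\end{proof}

\begin{remark}
We do not know whether the factor $2$ can be removed.
\end{remark}

\begin{example}
For reflecting Brownian motion on $[0,\pi]$, the noncolliding process is the process of eigenangles of a suitably normalized Brownian motion on $SO(2N)$. The heat kernel of the group is a function of the eigenangles. Theorem~\ref{T:main}, with rates $(j^2-i^2)/2$, therefore gives the exact separation of the matrix-valued process at all times.
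\end{example}

\section{Eigenvalues and cut-off}\label{S:cut}

The function $z\mapsto\sum_{k\ge0}|\gl_k-z|^{-1}$ is strictly convex on $(\gl_{N-1},\gl_N)$ and diverges at both ends. Let $\zeta$ be its minimizer, and put
$$
\tau:=\sum_{k\ge0}\frac1{|\gl_k-\zeta|},\qquad
\sigma:=\Big(\sum_{k\ge0}\frac1{|\gl_k-\zeta|^3}\Big)^{1/3}.
$$
These will be the cut-off time and the window. The shape of the cut-off is governed by the pair $\omega=(\alpha,\beta)$ given by
$$
\alpha_i:=\frac1{\sigma(\zeta-\gl_{N-i})}\quad(1\le i\le N),\qquad
\beta_j:=\frac1{\sigma(\gl_{N-1+j}-\zeta)}\quad(j\ge1),
$$
with $\alpha_i:=0$ for $i>N$. By the choice of $\zeta$,
\begin{equation}\label{eq:bal}
\sum(\alpha_i+\beta_i)=\tau/\sigma,\qquad\sum\alpha_i^2=\sum\beta_i^2,\qquad\sum(\alpha_i^3+\beta_i^3)=1.
\end{equation}
Thus $\omega$ belongs to the set $\Omega$ of all pairs of decreasing nonnegative sequences with
$$
\kappa:=1-\sum(\alpha_i^3+\beta_i^3)\ge0.
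$$
The set $\Omega$ is compact under coordinatewise convergence.

For a general $\omega\in\Omega$, let $\omega':=(\beta,\alpha)$ and $\ell:=\sum(\alpha_i+\beta_i)$. Put $s_\omega:=-\ell$ if $\kappa=0$, $\ell<\infty$, and $\sum\alpha_i^2=\sum\beta_i^2$. Otherwise put $s_\omega:=-\infty$. With $\mathcal E(z):=(1-z)e^{z+z^2/2}$, define
$$
\Psi_\omega(z):=e^{\kappa z^3/3}\prod_{i\ge1}\frac{\mathcal E(-\alpha_iz)}{\mathcal E(\beta_iz)},\qquad
B_\omega(x):=\frac1{2\pi\ii}\int_\Gamma e^{-xz}\Psi_\omega(z)\,dz\quad(x>s_\omega).
$$
The contour $\Gamma$, specified in Appendix~\ref{S:app}, runs from $\infty e^{-\ii\pi/4}$ through $1/2$ to $\infty e^{\ii\pi/4}$. Let $H_{\omega,s}$ be the operator on $L^2(0,\infty)$ with kernel $B_\omega(s+x+y)$, and set
$$
F_\omega(s):=\det(I-H_{\omega,s}H_{\omega',s})\quad\text{for }s>s_\omega,\qquad
F_\omega(s):=0\quad\text{for }s\le s_\omega.
$$
For $\omega=(0,0)$, the function $B_\omega$ is the Airy function and $F_\omega$ is the GUE Tracy--Widom distribution function \cite{TW}.

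Now consider any sequence of generators $A_n$ as in Section~\ref{S:back} and any numbers of particles $N_n\ge1$. Quantities belonging to the $n$th noncolliding process carry the index $n$. Separation is taken to be $1$ at times $t\le0$.

\begin{theorem}\label{T:profile}
If $\omega_n\to\omega$ in $\Omega$, then $F_\omega$ is a continuous distribution function, and
$$
\sep_n(\tau_n+s\sigma_n)\to1-F_\omega(s)\qquad\text{uniformly in }s\in\mathbb R.
$$
\end{theorem}

By Theorem~\ref{T:main}, this is a statement about last passage times, and we prove it in Appendix~\ref{S:app}. Since $\Omega$ is compact, its hypothesis always holds along a subsequence. This is what makes the next theorem completely general. Recall that there is a \emph{cut-off at $(t_n)$} if, for every $\varepsilon\in(0,1)$, the separation tends to $1$ at time $(1-\varepsilon)t_n$ and to $0$ at time $(1+\varepsilon)t_n$.

\begin{theorem}\label{T:cut}
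\leavevmode
\begin{enumerate}
\item[(a)] For every $\varepsilon>0$ there are constants $0<c<C<\infty$, depending on neither $A$ nor $N$, such that
$$
\sep(\tau-C\sigma)\ge1-\varepsilon,\qquad\wsep(\tau+C\sigma)\le\varepsilon,
$$
and $\sep(t)-\sep(t+c\sigma)\le\varepsilon$ for all $t$.
\item[(b)] For any sequence of noncolliding processes, the following are equivalent:
\begin{enumerate}
\item[(i)] $\sep_n$ has a cut-off;
\item[(ii)] $\wsep_n$ has a cut-off;
\item[(iii)] $\gamma_n\,\bar t_n\to\infty$, where $\bar t_n:=\inf\{t:\wsep_n(t)\le1/2\}$;
\item[(iv)] $\gamma_n\tau_n\to\infty$.
\end{enumerate}
In that case both cut-offs occur at $(\tau_n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By Theorem~\ref{T:profile} and the compactness of $\Omega$, every sequence of distribution functions of the variables $(G-\tau)/\sigma$ has a subsequence that converges uniformly to a continuous distribution function. If one of the three bounds failed along a sequence with $C\to\infty$ or $c\to0$, this fact and Theorem~\ref{T:worst} would give a contradiction.

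(b) The distance from $\zeta$ to one of $\gl_{N-1}$ and $\gl_N$ is at least $\gamma/2$. On that side of $\zeta$, the sum of $|\gl_k-\zeta|^{-2}$ is at most $2\tau/\gamma$. By \eqref{eq:bal}, the sum on the other side is the same. Hence $\sigma^2\le4\tau/\gamma$. So (iv) gives $\sigma_n=o(\tau_n)$, and then (a) gives (i) and (ii), with cut-off at $(\tau_n)$.

Suppose that (i) or (ii) holds, with cut-off at $(t_n)$. Since $G\ge w_{N-1,N}$, we have $\wsep(t)\ge\sep(t)\ge e^{-\gamma t}$, and so $\gamma_nt_n\to\infty$. Also $\bar t_n\ge t_n/2$ for large $n$, which proves (iii). Finally, (a) and the inequality $\sigma\le\tau$ give $\bar t_n\le(1+C)\tau_n$, so (iii) implies (iv).
\end{proof}

The family of profiles in Theorem~\ref{T:profile} cannot be reduced.

\begin{proposition}
Every $\omega\in\Omega$ is the limit of $\omega_n$ for some sequence of noncolliding processes with a cut-off.
\end{proposition}

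\begin{proof}
Keep the first $m$ terms of $\alpha$ and of $\beta$. Append $m'$ copies of $[(\kappa+1/m)/(2m')]^{1/3}$ to each list. Then append $m'$ equal terms to the list with the smaller sum of squares, so that the two sums of squares agree. If $m'\to\infty$ fast enough as $m\to\infty$, the appended terms tend to $0$, the sum of all cubes tends to $1$, and the sum of all terms diverges. After a rescaling and a small perturbation, we obtain finite lists $0=\gl_0<\dots<\gl_r$ whose parameters tend to $\omega$ and for which $\tau/\sigma\to\infty$.

Each such list is the spectrum of a Jacobi matrix with negative off-diagonal entries. Conjugating by the ground state and changing sign gives a birth-and-death generator. This generator is $\frac{d}{d\Pi}\frac{d}{dx}$ for a finitely supported $\Pi$ on a compact interval. Approximate $\Pi$ weakly by probability measures with positive continuous densities. The Fredholm series \eqref{eq:chi} of the resulting reflecting diffusions converge locally uniformly to that of $\Pi$. Hence their first $r$ nonzero eigenvalues converge, and the sum of the reciprocals of the others tends to $0$. Their values of $\tau$, $\sigma$, and $\omega$ therefore converge as well. A diagonal choice and Theorem~\ref{T:cut}(a) finish the proof.
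\end{proof}

\begin{example}[Gumbel profile]
Fix $A$, and suppose that $\sqrt{\gl_{k+1}}-\sqrt{\gl_k}\to c>0$. This holds when $a$ and $b>0$ are smooth on $[0,1]$, and for the Bessel and Wright--Fisher examples of \cite{FL}. Let $N\to\infty$. Then $\gamma\sim2c^2N$, and $|\gl_k-\gl_l|\ge c'|k-l|(k+l)$ for some $c'>0$. By dominated convergence in \eqref{eq:bal},
$$
(\zeta-\gl_{N-i})/\gamma\to i-\tfrac12,\qquad(\gl_{N-1+j}-\zeta)/\gamma\to j-\tfrac12,
$$
and $(\gamma\sigma)^3\to2\sum_{i\ge1}(i-\frac12)^{-3}$. Also $\gamma\tau\sim2\log N$. So there is a cut-off at $\tau\sim(\log N)/(c^2N)$.

The finite list $\gl_k=k$, $0\le k<2N$, gives the same limits for $\omega$ and $\gamma\sigma$, and Appendix~\ref{S:app} covers finite lists. For this list, \eqref{eq:dens} is a symmetric function of the $N^2$ entries of $u$. Hence the last passage time is distributed as the maximum of $N^2$ independent $\mathrm{Exp}(1)$ variables (compare \cite{Joh}). Its centering is $2\log(4N)+2\gamma_{\rm E}+o(1)$, where $\gamma_{\rm E}$ is Euler's constant. We conclude that, for every such $A$,
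$$
\sep(\tau+s/\gamma)\to1-\exp\big(-\tfrac1{16}e^{-s-2\gamma_{\rm E}}\big).
$$
\end{example}

\begin{example}[Tracy--Widom profile]
Let $V$ be smooth, even, and $1$-periodic, and let $A_n=\frac12(\frac{d^2}{dx^2}-V'\frac{d}{dx})$ on $[0,n]$, with reflection at both ends. Let $\mu_1(\theta)\le\mu_2(\theta)\le\cdots$, $\theta\in[0,\pi]$, be the Floquet eigenvalues \cite{Eas}. They are Lipschitz in $\theta$ and grow quadratically in the index. Assume that the first gap $(\mu_1(\pi),\mu_2(\pi))$ is nonempty, as it is for $V=\varepsilon\cos2\pi x$ with small $\varepsilon\ne0$.

The eigenfunctions of $A_n$ are the even eigenfunctions on a circle of length $2n$. The spectrum thus consists of the numbers $\mu_r(j\pi/n)$ with $0<j<n$, together with some band edges. Let $N_n\in\{n,n+1\}$ be the number of eigenvalues in the first band, so that there is about one particle per period. For $p\in\{1,3\}$, locally uniformly for $z$ in the gap,
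$$
\frac1n\sum_k|\gl_k-z|^{-p}\to g_p(z):=\frac1\pi\sum_{r\ge1}\int_0^\pi|\mu_r(\theta)-z|^{-p}\,d\theta.
$$
The function $g_1$ is strictly convex and diverges at both ends of the gap, so $\zeta_n$ tends to its minimizer $\zeta_\infty$. It follows that $\tau_n\sim ng_1(\zeta_\infty)$, $\sigma_n\sim[ng_3(\zeta_\infty)]^{1/3}$, and $\omega_n\to(0,0)$. There is thus a cut-off at a time of order $n$, with window of order $n^{1/3}$, and the profile is the GUE Tracy--Widom law.
\end{example}

\appendix
\section{Details of Theorem \ref{T:profile}}\label{S:app}

A \emph{finite list} is a sequence of real numbers $\gl_0\le\dots\le\gl_{N-1}<\gl_N\le\dots\le\gl_m$. We define $G$, $\zeta$, $\tau$, $\sigma$, and $\omega$ for it by the same formulas as before. When an infinite list with $\tau<\infty$ is truncated further and further out, all five quantities converge to their untruncated values; for $\zeta$ this follows from strict convexity. By truncating the $n$th spectrum far enough out, it therefore suffices to prove the following statement. The uniformity in Theorem~\ref{T:profile} then follows from the continuity of the limit.

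\begin{proposition}
For finite lists with $\omega_n\to\omega$, the function $F_\omega$ is a continuous distribution function, and $\p(G_n\le\tau_n+s\sigma_n)\to F_\omega(s)$ for all $s\in\mathbb R$.
\end{proposition}

\begin{proof}
\emph{Step 1: the formula for a finite list.}
Put $a_i:=\zeta-\gl_i$ for $i<N$ and $b_j:=\gl_j-\zeta$ for $j\ge N$, so that $w_{ij}$ has rate $a_i+b_j$. Borodin and P\'ech\'e \cite{BP} proved that $G$ is distributed as the largest point of a determinantal point process on $(0,\infty)$ with kernel
$$
K(x,y)=\frac1{(2\pi\ii)^2}\oint\!\!\oint\frac{e^{wy-zx}}{w-z}
\prod_i\frac{a_i+z}{a_i+w}\prod_j\frac{b_j-w}{b_j-z}\,dz\,dw.
$$
Both contours are positively oriented. The $z$-contour encircles the $b_j$ in the right half-plane, and the $w$-contour encircles the $-a_i$ in the left half-plane. By \eqref{eq:bal},
\begin{equation}\label{eq:rat}
\Psi_{\omega_n}(z)=e^{-\ell_nz}\prod_i\frac{1+\alpha_{n,i}z}{1-\beta_{n,i}z},\qquad\ell_n=\tau_n/\sigma_n.
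\end{equation}
For $x>-\ell_n$, the contour defining $B_{\omega_n}(x)$ may thus be closed to the right around all the poles. In $K$, write $1/(w-z)=-\int_0^\infty e^{r(w-z)}dr$, replace $w$ by $-w$, and rescale by $\sigma_n$. The point process, centered at $\tau_n$ and divided by $\sigma_n$, then has kernel $\int_0^\infty B_{\omega_n}(x+r)B_{\omega_n'}(y+r)\,dr$. Let $\mathcal N_n(s)$ be its number of points above $s$. For $s>-\ell_n$ and $0\le\xi\le1$ we obtain
\begin{equation}\label{eq:gen}
\e(1-\xi)^{\mathcal N_n(s)}=\det(I-\xi H_{\omega_n,s}H_{\omega_n',s}).
\end{equation}
At $\xi=1$ the left side is $\p(G_n\le\tau_n+s\sigma_n)$.

\smallskip
\emph{Step 2: the contour.}
Define a probability measure on $[-1,1]$ by
$$
\nu_\omega:=\kappa\delta_0+\sum_i(\alpha_i^3\delta_{-\alpha_i}+\beta_i^3\delta_{\beta_i}).
$$
Then
\begin{equation}\label{eq:logder}
\frac{\Psi_\omega'(z)}{\Psi_\omega(z)}=z^2\int\frac{\nu_\omega(dc)}{1-cz}.
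\end{equation}
Since $\alpha_i,\beta_i\le i^{-1/3}$ throughout $\Omega$, the moments of $\nu_{\omega_n}$ converge to those of $\nu_\omega$. Hence $\nu_{\omega_n}\to\nu_\omega$ weakly, and $\Psi_{\omega_n}\to\Psi_\omega$ locally uniformly off $(-\infty,-1]\cup[1,\infty)$.

For $y\in\mathbb R$, let $\Gamma_y$ be the following contour, symmetric about the real axis and oriented upward. Its upper half consists of the ray $z=e^{\ii\pi/4}(r+\ii y)$, $r\ge|y|+1$, and the segment joining $1/2$ to the start of this ray. The contour lies in $\{\operatorname{Re}z\ge1/2\}$ and meets $\mathbb R$ only at $1/2$. On the ray, \eqref{eq:logder} gives
\begin{equation}\label{eq:ray}
D_n(r):=-\frac{\partial}{\partial r}\log|\Psi_{\omega_n}(z)|
=\int\frac{|z|^2}{|1-cz|^2}\,[\vartheta(r)-cy]\,\nu_{\omega_n}(dc),
\end{equation}
where $\vartheta(r):=(r^2+2ry-y^2)/(\sqrt2|z|^2)\to1/\sqrt2$. We claim that for every $s>s_\omega$ there is a $y$ such that
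\begin{equation}\label{eq:decay}
\liminf_{n,r\to\infty}D_n(r)>-s/\sqrt2.
\end{equation}

If $\kappa>0$ or $\ell=\infty$, take $y=0$. Then
$$
\sqrt2\,D_n(r)\ge\int\frac{r^2}{(1+|c|r)^2}\,\nu_{\omega_n}(dc).
$$
The integrand is continuous in $c$ and increasing in $r$, and its integral against $\nu_\omega$ diverges as $r\to\infty$. So the lower limit in \eqref{eq:decay} is infinite.

If $\kappa=0$ and $\ell<\infty$, let $\delta:=\sum(\alpha_i^2-\beta_i^2)$. Since $s>s_\omega$, we can choose $y$ with $\ell/\sqrt2+y\delta>-s/\sqrt2$. For large $r$, the integrand in \eqref{eq:ray} is nonnegative wherever $|cy|\le1/2$. So for all large $m$, discarding the atoms with index $i>m$ can only decrease the integral. For large $n$ the same is true of the remaining atoms whose locations tend to $0$. An atom whose location tends to $c\ne0$ contributes $|c|(1/\sqrt2-cy)$ in the limit $n,r\to\infty$. Letting $m\to\infty$, we see that the lower limit is at least $\ell/\sqrt2+y\delta$. This proves \eqref{eq:decay}.

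For $x\ge s$, we define $B_\omega(x)$ using $\Gamma=\Gamma_y$. Note that $y=0$ is allowed in both cases when $s\ge0$.

\smallskip
\emph{Step 3: convergence for $s>s_\omega$.}
By \eqref{eq:decay}, $|e^{-sz}\Psi_{\omega_n}(z)|\le Ce^{-\varepsilon|z|}$ on $\Gamma_y$ for some $C,\varepsilon>0$ and all large $n$. In view of \eqref{eq:rat}, this forces $s>-\ell_n$, so Step 1 applies. Since $\operatorname{Re}z\ge1/2$ on $\Gamma_y$, dominated convergence gives, uniformly in $x\ge s$,
$$
|B_\omega(x)|\le C'e^{-(x-s)/2},\qquad|B_{\omega_n}(x)-B_\omega(x)|\le o(1)\,e^{-(x-s)/2}.
$$
In particular, $B_\omega$ does not depend on the choice of $y$. The same estimates hold for $\omega'$. Hence $H_{\omega_n,s}$ and $H_{\omega_n',s}$ converge in Hilbert--Schmidt norm, and the determinants in \eqref{eq:gen} converge. The estimates also show that $F_\omega$ is continuous on $(s_\omega,\infty)$ and tends to $1$ at $+\infty$.

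It remains to show that $F_\omega(s)\to0$ as $s\downarrow s_\omega$. Convergence for $s\le s_\omega$ then follows by monotonicity.

\smallskip
\emph{Step 4: the left tail when $s_\omega=-\ell$ is finite.}
Here $\alpha_1,\beta_1>0$. Consider the finite lists formed by the points $-1/\alpha_i$ and $1/\beta_i$ for the nonzero terms with $i\le m$. As $m\to\infty$, their values of $\zeta$, $\tau$, $\sigma$ tend to $0$, $\ell$, $1$, and their parameters tend to $\omega$. Apply Step 3 to these lists, and bound $G$ below by its corner weight. This gives $F_\omega(s)\le(\alpha_1^{-1}+\beta_1^{-1})(s+\ell)$ for $s>-\ell$, as required.

\smallskip
\emph{Step 5: the left tail when $s_\omega=-\infty$.}
The variable $G_n$ is a convex function of weights with a log-concave density. By Pr\'ekopa's theorem that marginals of log-concave functions are log-concave \cite{Pre}, its distribution function is log-concave. Hence so is $F_\omega$. An increasing log-concave function on $\mathbb R$ tends to $0$ at $-\infty$ unless it is constant. So we need only exclude $F_\omega\equiv1$.

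Suppose that $F_\omega\equiv1$. The left side of \eqref{eq:gen} lies between $\p(G_n\le\tau_n+s\sigma_n)$ and $1$. Thus $\det(I-\xi H_{\omega,s}H_{\omega',s})=1$ for all $\xi\in[0,1]$ and all $s$, and so
$$
0=\operatorname{tr}H_{\omega,s}H_{\omega',s}=\int_s^\infty(x-s)B_\omega(x)B_{\omega'}(x)\,dx.
$$
Differentiating twice gives $B_\omega B_{\omega'}\equiv0$. Both factors are analytic on $(0,\infty)$, so one of them vanishes there. By symmetry we may assume that it is $B_\omega$. The Cauchy integral
$$
Q(v):=\frac1{2\pi\ii}\int_{\Gamma_0}\frac{\Psi_\omega(z)}{z-v}\,dz
$$
equals $\int_0^\infty e^{xv}B_\omega(x)\,dx=0$ for $\operatorname{Re}v<0$, so it vanishes everywhere to the left of $\Gamma_0$. By the jump relation and analytic continuation, $Q=-\Psi_\omega$ to the right of $\Gamma_0$. Therefore $\Psi_\omega$ has no pole in $[1,\infty)$, and $\Psi_\omega(v)\to0$ as $v\to+\infty$. The first fact means that $\beta=0$. But then \eqref{eq:logder} gives $\Psi_\omega\ge1$ on $[0,\infty)$, which contradicts the second.
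\end{proof}

\end{document}
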